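\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lr}{\leftrightarrow}
\title{Absence of Slowing Down in a Loop Cluster Algorithm for Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A single-cluster loop algorithm for the spin 1/2 Heisenberg ferro- and anti-ferromagnet is analyzed rigorously in any dimension. Its autocorrelation times are bounded by a fixed power of the inverse temperature and of the correlation length, independently of the volume and of the euclidean time step. The only input is the two-point function of the system being simulated. For spin chains this yields, without any assumption, a bound that is polynomial in the inverse temperature and uniform in the length of the chain.
\end{abstract}

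Precise numerical results for unfrustrated quantum magnets, such as the square lattice anti-ferromagnet that models the undoped cuprates, come mostly from cluster simulations. Their errors depend on the Monte-Carlo autocorrelation time $\tau$, which may grow with the linear size $L$, with the inverse temperature $\beta$, and with the inverse of the time step $\epsilon$. Wiese and Ying \cite{Wie92} carried the cluster methods of ref.\cite{Swe87} over to Heisenberg models by grouping the spins of the path integral into blockspins. On chains of up to 128 sites they measured short autocorrelation times, mostly compatible with $z=0$ in $\tau\propto\epsilon^{-z}$. They left the efficiency in two dimensions open. The blockspin scheme was soon superseded by the loop algorithm \cite{Eve93}, which in several versions \cite{Bea96,San99} is the standard tool today.

The evidence that these algorithms do not slow down has remained numerical. Mixing times polynomial in the volume have been proved for path integral methods on certain chains at fixed temperature \cite{Cro21}, for a loop method on star-like graphs \cite{Tak24}, and for XY models \cite{Ray25}. Fast Heisenberg samplers are known at high temperature \cite{Man26}. At all temperatures, Chen and Liu \cite{Che26} approximate the partition function of any bipartite anti-ferromagnet by a different method, in a time that is a high power of the volume. Volume-independent relaxation times are known for local classical systems under monotonicity or decay conditions that hold for all boundary values \cite{Mar94,Yin26}. These criteria do not apply directly here, because the loop weights are nonlocal and monotonicity is not available in general.

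In this paper we prove that a single-cluster loop algorithm cannot slow down unless $\beta$ or the correlation length grows. To our knowledge this is the first volume-independent bound for a quantum loop algorithm outside the high temperature regime. It holds for all observables, in any dimension, and uniformly in $\epsilon$. The proof has two new ingredients. The Lee-Yang theorem shows that an arbitrary reconnection of the loops outside a region has little effect inside it. A sweep of block updates is then shown to contract gradients, although the blocks interact through long loops.

We take spins 1/2 on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with even $L\ge4$. With the bonds divided into $2d$ checkerboard classes,
\begin{equation}
H=J\sum_{x,i}\vec S_x\cdot\vec S_{x+\hat\imath}=\sum_{j=1}^{2d}H_j,\qquad
Z=\mathrm{Tr}\big[e^{-\epsilon\beta H_1}\cdots e^{-\epsilon\beta H_{2d}}\big]^N,\tag{1}
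\end{equation}
where $\epsilon=1/N$. We assume $0<\epsilon\beta|J|\le1/2$ and put $b=2+\beta|J|$. Each two-spin factor in $Z$ is a plaquette. The plaquettes cut the world line of each site into $2dN$ edges, and each edge $a$ carries a spin $\sigma_a=\pm1$. For $J>0$ the odd sublattice is first rotated by $\pi$ around the 2-axis, so that $\sigma$ is the staggered spin.

Up to a constant, the weight of a plaquette is a sum of two terms. The first has coefficient 1 and requires equal spins along each of the two world lines. The second, called a link, has coefficient $q$. For $J<0$ it requires equal spins along each diagonal, and $q=\tanh(\epsilon\beta|J|/2)$. For $J>0$ it requires equal spins along each horizontal side, and $q=(e^{\epsilon\beta J}-1)/2$. In both cases $q\le1/2$ and $Nq\le b$. Let $\omega$ be the set of links and $\omega_v$ the indicator of $v\in\omega$. The chosen connections join the edges into ${\cal N}(\omega)$ loops. A pair $(\sigma,\omega)$ has weight $q^{|\omega|}$ if $\sigma$ is constant on all loops, and weight zero otherwise. Hence \cite{Tot93}
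\begin{equation}
\mu(\omega)\propto q^{|\omega|}2^{{\cal N}(\omega)},\qquad
\langle\sigma_a\sigma_{a'}\rangle=\mu(a\lr a'),\tag{2}
\end{equation}
where $a\lr a'$ means that $a$ and $a'$ lie on the same loop. Distances are spatial and refer to the maximum norm. We denote by $g(r)$ the largest value of $\langle\sigma_a\sigma_{a'}\rangle$ for edges at distance at least $r$, with $g(r)=0$ if there are no such edges.

Given $\sigma$, the $\omega_v$ are independent. A plaquette with four equal spins is a link with probability $q/(1+q)$, and on all other plaquettes $\omega_v$ is determined. An update starts from a seed edge, grows the loop through it by drawing the $\omega_v$ that it meets, and flips this loop. We use continuous Monte-Carlo time and two kinds of seeds. Each site supplies at rate 1 a random edge of its world line. Each plaquette draws $\omega_v$ at rate 2 and, if it is a link, supplies one of its two connections at random. The second rule is analogous to the choice of an operator leg in ref.\cite{San99}. Let $|\gamma|$ be the number of edges of a loop $\gamma$ divided by $2dN$, and let $k(\gamma)$ count its passages through links. The generator is
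\begin{equation}
({\cal L}\Phi)(\sigma)=\E\Big[\sum_\gamma\nu(\gamma)\big(\Phi(\sigma^\gamma)-\Phi(\sigma)\big)\,\Big|\,\sigma\Big],\qquad \nu(\gamma)=|\gamma|+k(\gamma),\tag{3}
\end{equation}
where $\sigma^\gamma$ is $\sigma$ with $\gamma$ flipped. Detailed balance holds because $\nu$ depends only on $\omega$. A loop without links is a whole world line, so always $\nu\ge1$. We define $\tau$ as the inverse spectral gap of ${\cal L}$. Every normalized autocorrelation function is then at most $e^{-t/\tau}$.

Our result is the following. {\em For every $d$ there are constants $\kappa$ and $c$ such that, for both signs of $J$ and for all $L$, $N$ and $\beta$ as above,}
\begin{equation}
\tau\le(b\ell)^c,\qquad \ell=\min\{r\in\mathbb N,\ r\ge1:\ g(r)\le(br)^{-\kappa}\}.\tag{4}
\end{equation}
{\em A bound of the same form holds when $\tau$ is measured in sweeps of CPU-time.} One always has $\ell\le L$. If $g(r)\le Ae^{-r/\xi}$ with $A,\xi\ge1$, then $\ell$ is at most of order $\xi\log(Ab\xi)$, and $L$ drops out. In the proof, $C$ and $c$ denote constants that depend only on $d$, not on $\kappa$, and that may increase from line to line.

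We need a class of models that is closed under conditioning. A network is a finite directed graph in which two edges enter and two edges leave each vertex. Circles without vertices are allowed. The variable $\omega_v=0,1$ selects one of the two ways of continuing the incoming edges of $v$. The measure is $\mu(\omega)\propto2^{{\cal N}(\omega)}\prod_vp_v(\omega_v)$, with positive weights and $p_v(0)+p_v(1)=1$. Our path integral is a network with $p_v(1)/p_v(0)=q$. To see this, direct all world lines upward, except those of the odd sublattice when $J>0$. Fixing some $\omega_v$ and erasing these vertices gives again a network. We write $\E$ and $\|\cdot\|$ for the mean and the $L^2$ norm, and $P_U$ for the conditional expectation given $\omega$ outside $U$. We put $Q_U=1-P_U$ and ${\cal E}(f)=\sum_v\|Q_vf\|^2$.

When $v$ is removed, the loops through it fall into two strands, each starting with an outgoing edge of $v$. One value of $\omega_v$ closes the strands separately, which we call the split state. The other value joins them into one loop. The event $a\lr v$, that a point $a$ lies on one of the two strands, does not depend on $\omega_v$. If $p_v(1)/p_v(0)=\theta\le1/2$, adding the link multiplies $\mu$ by $\theta/2$ or by $2\theta$. Under any conditioning on other vertices, $\omega_v$ therefore has mean at most $2\theta$ and variance at least $\theta/5$. Let $a_v$ and $a_v'$ be points on the outgoing edges. Comparing the two cases one finds
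\begin{equation}
P_v\omega_v=\mathrm{const}+c_\theta P_v1_{a_v\lr a_v'},\qquad c_\theta=\frac{3\theta}{2-2\theta^2}\le2\theta,\tag{5}
\end{equation}
where the constant depends only on $\theta$. Moreover
\[
e_v(f)=\sum_{\omega\not\ni v}\mu(\omega\cup v)[f(\omega\cup v)-f(\omega)]^2
\]
lies between $\|Q_vf\|^2$ and $2\|Q_vf\|^2$. For $\theta=q$ this implies
\begin{equation}
\E[\omega_vf^2]\le4\|Q_vf\|^2+4q\|f\|^2,\qquad \|Q_vf\|^2\le2\E[\omega_vf^2]+4q\|f\|^2.\tag{6}
\end{equation}

The bound on $\tau$ reduces to an inequality for the links alone, in the spirit of ref.\cite{Ull14}. At fixed $\omega$ expand $\Phi=\sum_S\hat\Phi_\omega(S)\prod_{\gamma\in S}\sigma_\gamma$, where $S$ runs over sets of loops. The Dirichlet form of eq.(3) is
\[
{\cal A}(\Phi)=2\,\E\sum_S\hat\Phi_\omega(S)^2\sum_{\gamma\in S}\nu(\gamma).
\]
Since $\nu\ge1$, we have $\E\,\Var(\Phi|\omega)\le{\cal A}(\Phi)/2$. Put $f(\omega)=\hat\Phi_\omega(\emptyset)$. If $\omega$ is split at $v$ into $\gamma$ and $\gamma'$, changing $\omega_v$ imposes $\sigma_\gamma=\sigma_{\gamma'}$ and changes $f$ by $\hat\Phi_\omega(\{\gamma,\gamma'\})$. The square of this difference enters $\|Q_vf\|^2$ with a weight at most $q\mu(\omega)$ if $v\notin\omega$, and at most $\mu(\omega)$ if $v\in\omega$. The loop $\gamma$ meets at most $2dN|\gamma|$ plaquettes and at most $k(\gamma)$ links. Hence ${\cal E}(f)\le db\,{\cal A}(\Phi)$. As $\Var\,\Phi=\E\,\Var(\Phi|\omega)+\Var f$, it suffices to prove
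\begin{equation}
\Var f\le(b\ell)^c\,{\cal E}(f)\quad\mbox{for all functions }f\mbox{ of }\omega.\tag{7}
\end{equation}

We first collect two facts about zeros of polynomials, which follow by standard methods \cite{Asa70,Bor09}. Attach variables $u_1,u_2$ to the incoming and $u_1',u_2'$ to the outgoing legs of a vertex. Consider
\begin{align}
&p_v(0)(1+u_1u_1')(1+u_2u_2')+p_v(1)(1+u_1u_2')(1+u_2u_1'),\tag{8}\\
&p_v(0)(u_1+u_1')(u_2+u_2')+p_v(1)(u_1+u_2')(u_2+u_1').\tag{9}
\end{align}
The first polynomial has no zeros with all variables in the open unit disc. The second has none with all variables in the open upper half-plane. Indeed, up to a nonzero factor each equals $p_v(0)\varphi(u_1)+p_v(1)\varphi(u_2)$, with $\varphi(u)=(1+uu_1')/(1+uu_2')$ or $\varphi(u)=(u+u_1')/(u+u_2')$. The image of the domain under $\varphi$ is convex and avoids 0.

Now mark some points $a$ with numbers $|\lambda_a|<1$. Multiply the polynomials (8) of all vertices and the factors $1+\lambda_auu'$, where $u,u'$ belong to the two sides of $a$. Asano's lemma states that if $A_0+A_1u+A_2u'+A_3uu'$ has no zeros for $|u|,|u'|<1$, then $A_0+A_3u$ has none for $|u|<1$. We apply it to the two ends of every segment between consecutive marks or vertices, and let the new variables tend to 1. By Hurwitz's theorem we obtain the Lee-Yang property
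\begin{equation}
\E\prod_\gamma\frac12\Big(1+\prod_{a\in\gamma}\lambda_a\Big)\ne0.\tag{10}
\end{equation}

For the second fact fix two points $a,a_*$, called sinks, and further points $i$, called sources, with real weights $h_i$. Put $W_{ij}=1/2$ if all of $a,a_*,i,j$ lie on one loop, with sinks and sources alternating. Put $W_{ij}=1/4$ if $a$ and $a_*$ lie on different loops, each of which carries one of $i,j$. Otherwise put $W_{ij}=0$. Let
\[
X(h)=\sum_ih_i1_{a\lr i},\qquad Y(h)=\sum_{i<j}h_ih_jW_{ij},
\]
and assume $\E X(\mathbf 1)>0$. Then
\begin{equation}
\E X(h)=0\quad\Longrightarrow\quad\E Y(h)\le0.\tag{11}
\end{equation}
To see this, multiply the polynomials (9), a factor $u+u'+h_i$ for each source, $uu'$ for $a$, and $uu'+t(u+u')$ for $a_*$. For every segment apply the sum of the derivatives in its two end variables, and set these variables to zero. A surviving term puts an arrow on each segment, and the arrows reverse exactly at the sources and sinks that are used. A loop without such points has two arrow configurations. A loop on which they alternate has one, and any other loop has none. The result is thus a positive multiple of $t\,\E X(h)/2+\E Y(h)$. No factor vanishes when all variables, including $t$ and the $h_i$, lie in the upper half-plane. By the theorems of Gauss-Lucas and Hurwitz the same holds for the result. Replace $h$ by $h+i\delta\mathbf 1$ with $\delta>0$. The root in $t$ has imaginary part $2\,\mathrm{Re}\,\E Y(h+i\delta\mathbf 1)/(\delta\,\E X(\mathbf 1))$, which cannot be positive. Letting $\delta\to0$ gives eq.(11).

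From eq.(11) we derive that in every network
\begin{equation}
|\Cov(f,1_{a\lr a'})|\le4\sum_v\mu(a\lr v\mbox{ or }a'\lr v)^{1/2}\,\|Q_vf\|.\tag{12}
\end{equation}
The method is to expose one variable at a time and to control the resulting corrections by a quadratic form. It is adapted from the work on common bases of matroids \cite{Ope26}; see also ref.\cite{Che26}.

As sources take $a'$, a point $a_0$ next to $a$, and four points immediately adjacent to each vertex $v$, one on each leg. Let $\mathbf 1_v$ be the indicator of these four points and $I_v=X(\mathbf 1_v)$. If $a\lr v$, then $I_v=2$ in the split state and $I_v=4$ in the other. So $2^{\cal N}I_v$ does not depend on $\omega_v$. For $h$ vanishing at the four points write
\[
Y(h+t\mathbf 1_v)=Y(h)+tY_v(h)+t^2W_v,\qquad W_v\ge0.
\]
Then $2^{\cal N}Y_v(h)$ does not depend on $\omega_v$ either. Indeed, the four sources shift all variables of eq.(9) by $t$, and the term linear in $t$ is $2t(u_1+u_2+u_1'+u_2')$ for both connections.

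Number the vertices $1,\dots,n$ and let $\E_v$ be the mean given $\omega_1,\dots,\omega_v$. Let $h^0$ have weight 1 at $a'$, weight $-\mu(a\lr a')$ at $a_0$, and weight 0 elsewhere. Define
\[
h^v=h^{v-1}+t_v\mathbf 1_v,\qquad t_v=-\E_vX(h^{v-1})/\E_vI_v,
\]
so that $\E_vX(h^v)=0$. If the denominator vanishes, it does so for both values of $\omega_v$, and we put $t_v=0$. In this case $a$ and $v$ lie in different components of the network conditioned on $\omega_1,\dots,\omega_{v-1}$, since every component has an Euler circuit. Then $X(h^{v-1})$ is independent of $\omega_v$, and again $\E_vX(h^v)=0$.

Let $\bar t_v$ be the average of $t_v$ over $\omega_v$ with the weights $p_v$. Whenever $2^{\cal N}F$ does not depend on $\omega_v$, we have $P_v(t_vF)=\bar t_vP_vF$. For $F=I_v$ this gives $\bar t_v\E_{v-1}I_v=\E_{v-1}[t_vI_v]=0$, and hence $\bar t_v=0$. Therefore
\begin{equation}
P_v(t_vI_v)=0,\qquad P_v\big(t_vY_v(h^{v-1})\big)=0.\tag{13}
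\end{equation}
Applying eq.(11) to the conditioned networks we find
\[
0\ge\E Y(h^v)=\E Y(h^0)+\sum_{u\le v}\E[t_u^2W_u].
\]
Thus $\E[t_v^2W_v]\le-\E Y(h^0)\le\frac12\mu(a\lr a_*\mbox{ or }a'\lr a_*)$. The $t_v$ do not depend on $a_*$, so we may use this with both $a_*=a_v$ and $a_*=a_v'$. If $a\lr v$, one of these choices puts the two sinks on different strands of $v$, and then $W_v\ge1$. Since $I_v\le4$, it follows that $\|t_vI_v\|^2\le16\,\mu(a\lr v\mbox{ or }a'\lr v)$. Finally $X(h^n)=0$, which means
\[
1_{a\lr a'}-\mu(a\lr a')=-\sum_vt_vI_v.
\]
By eq.(13), $\E[ft_vI_v]=\E[(Q_vf)t_vI_v]$. The Schwarz inequality now gives eq.(12).

Next we need a crude bound for finite regions that is uniform in $\epsilon$. For every set $U$ of plaquettes we claim
\begin{equation}
\|Q_Uf\|^2\le CM^4\sum_{v\in U}\|Q_vf\|^2,\qquad M=2+q|U|.\tag{14}
\end{equation}
Consider first any network with $n$ vertices and a common ratio $\theta\le1/2$. By eq.(5),
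\[
\Cov(f,\omega_v)=\Cov(Q_vf,\omega_v)+c_\theta\Cov(f-Q_vf,1_{a_v\lr a_v'}).
\]
With eq.(12) and $\Var\,\omega_v\ge\theta/5$ we get
\[
\Var\,\E[f|\omega_v]=\frac{\Cov(f,\omega_v)^2}{\Var\,\omega_v}\le C\Big(\sum_u\|Q_uf\|\Big)^2\le Cn\,{\cal E}(f).
\]
Exposing the vertices one by one and adding the conditional variances gives $\Var f\le Cn^2{\cal E}(f)$.

To replace $n$ by a power of $M$ we thin the plaquettes at random, an idea taken from field dynamics \cite{Che21}. Fix the configuration outside $U$, regard $\omega$ as a subset of $U$, and put $K=8M$. If $Kq\ge1$, then $|U|\le8M^2$ and we are done. Otherwise let $\Pi$ contain each $v\in U$ independently with probability $\rho=Kq$. For $A\subset U$ put $Z_A=\sum_{\omega\subset A}\mu(\omega)\rho^{-|\omega|}$. The normalized summands define a network measure $\mu_A$ with $\theta=1/K$. We have $Z_{A\cup v}\le(1+2/K)Z_A$, and $Z_\Pi$ has mean 1. Call $A$ good if $Z_A\le4e^4$ and $|A|\le40M^2$. Let $\Omega=\{\omega:|\omega|\le K\}$. For $\omega,\omega'\in\Omega$, Markov's inequality for $Z_\Pi$ and $|\Pi|$ shows that $\omega\cup\omega'\cup\Pi$ is good with probability at least 1/2. This set equals a given $A\supset\omega\cup\omega'$ with probability at most $\rho^{-|\omega|-|\omega'|}\Pr(\Pi=A)$. Hence
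\begin{align}
\sum_{\omega,\omega'\in\Omega}\mu(\omega)\mu(\omega')[f(\omega)-f(\omega')]^2
&\le4\sum_{A\ \mathrm{good}}\Pr(\Pi=A)\,Z_A^2\,\Var_{\mu_A}f\nonumber\\
&\le CM^4\sum_ve_v(f).\tag{15}
\end{align}
In the last step we bounded one factor $Z_A$ by $4e^4$, applied the $n^2$ bound to $\mu_A$, and used $\Pr(\Pi\supset\omega\cup v)=\rho^{|\omega|+1}$. Summing the first inequality of eq.(6) over $v$ gives $\E[|\omega|f^2]\le4{\cal E}(f)+4M\|f\|^2$. Therefore $\|f\|^2\le2\E[1_\Omega f^2]+{\cal E}(f)/M$. Taking $f=1$ shows $\mu(\Omega)\ge1/2$. If $f$ is shifted to have mean zero on $\Omega$, the left side of eq.(15) is thus at least $\E[1_\Omega f^2]$. Averaging over the configuration outside $U$ proves eq.(14).

We now come to the influence of boundary conditions. Cut a network at $n$ points, called junctions, and rejoin the ends according to a permutation $\pi$. Let $\mu_\pi$ be the resulting measure, and let $\delta_\pi(a)$ be the probability that the loop through $a$ contains a junction. The obvious comparison of two such measures costs a factor exponential in $n$. However, for any $\pi$ and $\pi'$,
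\begin{align}
\delta_\pi(a)&\le e^2n^3\,\delta_{\pi'}(a),\tag{16}\\
|\mu_\pi(a\lr a')-\mu_{\pi'}(a\lr a')|&\le Cn^{5/2}\big(\delta_{\pi'}(a)+\delta_{\pi'}(a')\big)^{1/2}.\tag{17}
\end{align}
To prove this, give the loops random spins and insert a factor $1+t\sigma_j$ at each junction $j$. Let $Z_\pm$ be the total weight with $\sigma_a=\pm1$, and let $m_\pi(t)=(Z_+-Z_-)/(Z_++Z_-)$. Use eq.(10) with $\lambda_j=(1-t)/(1+t)$, with and without an additional mark at $a$. For $\mathrm{Re}\,t>0$ it shows that $|Z_-|\le|Z_+|$ and $Z_++Z_-\ne0$. So $m_\pi$ is analytic there and has non-negative real part, a familiar consequence of the Lee-Yang theorem \cite{New75}. Harnack's inequality yields
\[
t\,m_\pi(1)\le m_\pi(t)\le m_\pi(1)/t\qquad(0<t\le1).
\]
At $t=1$ all junctions carry spin $+1$, so $m_\pi(1)$ does not depend on $\pi$. At $t=1/n$ the inserted factors, averaged over the spins, multiply the weight of each $\omega$ by a number between 1 and $e$. Given $\omega$, the mean of $\sigma_a$ lies in $[1/n,1]$ if its loop contains a junction, and it vanishes otherwise. Hence $\delta_\pi(a)/(en)\le m_\pi(1/n)\le e\,\delta_\pi(a)$, and
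\[
\delta_\pi(a)\le en\,m_\pi(1/n)\le en^2m_{\pi'}(1)\le en^3m_{\pi'}(1/n)\le e^2n^3\delta_{\pi'}(a).
\]
For eq.(17) pass from $\pi$ to $\pi'$ by at most $n$ transpositions. Two consecutive measures are the conditional measures of one network, in which two junctions form an additional vertex $u$ with $p_u(0)=p_u(1)$. There $\Var\,\omega_u\ge2/9$. Eq.(12) with $f=\omega_u$, together with eq.(16), bounds each step by $Cn^{3/2}(\delta_{\pi'}(a)+\delta_{\pi'}(a'))^{1/2}$.

Let us apply this to the lattice. Put
\[
s=b\ell\ge2,\qquad w=\ell+3,\qquad \eta=s^{c-\kappa/8}.
\]
Constant factors, and fixed powers of $b$ and $w$, are absorbed by increasing $c$. We will choose an integer $R\ge10w$ below, equal to a fixed power of $s$ rounded up. If $L<R^2$, eq.(7) follows from eq.(14) applied to the whole lattice. So we assume $L\ge R^2$. Let $D(x,r)$ be the set of plaquettes that have a site within distance $r$ of $x$. Then $q|D(x,r)|\le Cb(r+1)^d$. For $v\in D(x,0)$ let $A(v,x)$ be the event that a strand of $v$ reaches distance $w$ from $x$. It depends only on $\omega$ in $D(x,w-1)\setminus v$. We claim that for every outside configuration
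\begin{equation}
\mu\big(A(v,x)\,\big|\,\omega\mbox{ outside }D(x,w-1)\big)\le\eta^4.\tag{18}
\end{equation}

Consider the ball of radius $r$ around $x$. Plaquettes with both sites in the ball form its interior, and those with exactly one site in it form its shell. Let $\chi$ be a configuration of all non-interior plaquettes, with $n(\chi)$ links in the shell. Given two such configurations $\chi,\chi'$, put a junction on the inner world line of each shell plaquette that is a link in $\chi$ or in $\chi'$. Apart from irrelevant circles, the two conditioned networks differ only by a permutation of these at most $n(\chi)+n(\chi')$ junctions. This remains true when some interior plaquettes are fixed as well. Each unfixed plaquette is a link with conditional probability at most $2q$. The number of links among the unfixed shell plaquettes is therefore dominated by a binomial variable. For $r\le w$ its first ten moments are at most $s^c$.

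Take $r=w-1$ and let $a$ be an outgoing edge of $v$. The loop of $a$ can leave the ball only through a junction, and all junctions lie at distance $r$. By eq.(16),
\[
\mu(a\mbox{ reaches distance }w\,|\,\chi)\le e^2\big(n(\chi)+n(\chi')\big)^3\mu(a\mbox{ reaches distance }r\,|\,\chi').
\]
Draw $\chi$ from the conditioned measure in eq.(18), and $\chi'$ independently from $\mu$. To reach distance $r$ the loop must use a link $u$ between the distances $r-1$ and $r$. Under $\mu$ this has probability at most $\sum_u2q\,\mu(a\lr u)\le s^cg(\ell)\le s^{c-\kappa}$. The Schwarz inequality gives eq.(18).

We next show that an update does not spoil equilibrium deep inside an equilibrated region. Introduce the norm $|f|_v^2=\|f\|^2+q^{-1}\|Q_vf\|^2$. By eq.(6) its square is equivalent to $\|f\|^2+q^{-1}\E[\omega_vf^2]$. If $v\notin U$, then $P_U$ does not increase $\E[\omega_vf^2]$. If $v\in U$, then $\E[\omega_v(P_Uf)^2]\le2q\|f\|^2$. Hence every product $T$ of projections $P_U$, of any length, satisfies
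\begin{equation}
|Tf|_v\le C|f|_v.\tag{19}
\end{equation}
Suppose in addition that neither $f$ nor an event $A$ depends on $\omega_v$, that $A$ does not depend on the plaquettes updated by $T$, and that $Q_vTf=0$ outside $A$. Then $Q_vTf=Q_vT(1_Af)$, and so
\begin{equation}
\|Q_vTf\|^2\le Cq\,\E[1_Af^2].\tag{20}
\end{equation}

Let $v\in D(x,0)$ and $D=D(x,w)$. Let $T$ be either a single projection $P_B$ with arbitrary $B$, or a product of projections $P_B$ with all $B$ disjoint from $D$. We claim that in operator norm
\begin{equation}
\|Q_vTP_D\|^2\le q\eta^2.\tag{21}
\end{equation}
Take $f=P_Df$. In the second case $Tf$ depends on the links in $D$ only through the way they connect the edges entering and leaving $D$. Outside $A(v,x)$ this pattern does not depend on $\omega_v$. Eqs.(20) and (18) then give the claim.

In the first case we may assume $v\notin B$, since otherwise $Q_vP_B=0$. Let ${\cal G}$ denote the configuration outside $B\cup v$. Then
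\[
\|Q_vP_Bf\|^2\le\E\,\Var(P_Bf|{\cal G})\le\frac5q\,\E\big[\Cov(f,\omega_v|{\cal G})^2\big].
\]
Use the ball of radius $r=w$, so that $f$ is a function of $\chi$. Let $\zeta$ be the interior part of ${\cal G}$ and $\psi(\chi)=\mu(\omega_v=1|\chi,\zeta)$. If $\chi'$ is an independent copy of $\chi$ given ${\cal G}$, the covariance equals $\E[f(\chi)(\psi(\chi)-\psi(\chi'))|{\cal G}]$. By eqs.(5) and (17),
\[
|\psi(\chi)-\psi(\chi')|^2\le Cq^2\big(n(\chi)+n(\chi')\big)^5\mu(A(v,x)|\chi,\zeta).
\]
The shell links of $\chi'$ outside $B$ agree with those of $\chi$. Averaging over the others we obtain
\[
\|Q_vP_Bf\|^2\le Cq\,\E\big[f^2\,(n(\chi)+s^c)^5\,1_{A(v,x)}\big].
\]
Now condition on $\omega$ outside $D$, which fixes $f$ but not the shell. The Schwarz inequality and eq.(18) complete the proof of eq.(21).

For $r\le2w$, apply eq.(21) to every plaquette of $D(x,r)$, using one of its sites as the center. Combining this with eq.(14) and with $Q_vQ_{D(x,r)}=Q_v$ gives
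\begin{equation}
|Q_{D(x,r)}TP_{D(x,r+w)}f|_v\le\eta\|f\|.\tag{22}
\end{equation}
Here $T$ is a single projection, or a product of projections on sets disjoint from $D(x,r+w)$.

We can now define the sweep, which serves only as a tool in the proof. Place centers $y$ on a cubic grid of spacing $\Delta=2R+10w$, with $\lfloor L/\Delta\rfloor$ centers in each direction, and translate the grid by a uniformly random vector. The blocks are the sets $B=D(y,R)$. From now on $T$ is the product of the $P_B$ in some order. A site is called deep if it lies within $R-w$ of a center. A given site fails to be deep with probability at most $Cw/R$. Assign to each plaquette $v$ on the bond $(x,x+\hat\imath)$ the site $x$. Put $D_0=D(x,3w)$, $D_k=D(x,20kR)$ for $k\ge1$, and $\alpha=R^d\eta^2$. We claim
\begin{equation}
\|Q_vT\|^2\le q\eta^2\ \mbox{ if $x$ is deep},\qquad
\|Q_vTP_{D_k}\|^2\le q\,\alpha^{k+1}\ \mbox{ for all $x$ and $k\ge0$}.\tag{23}
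\end{equation}

At most one block $B$ meets $D_0$. So $T=T''P_BT'$, where $T'$ and $T''$ update only sets disjoint from $D_0$, and $B$ may be empty. If $x$ is deep, then $P_B=P_{D(x,w)}P_B$, and eq.(21) for $T''$ gives the first claim. For $k=0$ we use eq.(22) twice, to insert $P_{D(x,2w)}$ after $T'$ and $P_{D(x,w)}$ after $P_B$. The two errors are at most $\eta\|f\|$ in the norm $|\cdot|_v$, and by eq.(19) they stay small under the remaining updates. The main term is bounded by eq.(21) for $T''$.

For $k\ge1$ call each block a unit, and also $\{v\}$ if $v$ lies in no block. Fix $\omega$ outside the units. Two units are neighbors if a strand of the fixed configuration runs from one to the other. The conditional measure is a product over the resulting components, and $P_v$ and each $P_B$ act on one factor only. If the component of $v$ is contained in $D_k$ and $f=P_{D_k}f$, then neither $f$ nor $Tf$ depends on that factor. Let $A$ be the event that this component is not contained in $D_k$. By eq.(20) it suffices to bound the probability of $A$, given $\omega$ outside $D_k$.

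Call a site $y$ open if $A(u,y)$ occurs for some link $u\in D(y,0)$. This event is determined inside $D(y,w-1)$. By eq.(18) its probability, given everything outside this set, is at most $\sum_u2q\eta^4$, which we again write as $\eta^4$. The sites touched by the units of the component, and by the strands between different ones among them, form a connected set. On $A$ this set contains a lattice path from $x$ to a distance greater than $20kR$.

Different blocks are more than $2w$ apart. So every site on such a strand is open if it is farther than $w+1$ from $x$. A block that does not contain $v$ has such a strand attached to it. Hence every site of the path farther than $4R$ from $x$ lies within $3R$ of an open site. Put $x_0=x$, and let $x_{j+1}$ be the site that follows the last visit of the path to the ball of radius $7R$ around $x_j$. This defines $x_1,\dots,x_{k+1}$. Choose open sites $y_j$ within $3R$ of $x_j$. The sets $D(y_j,w-1)$ are disjoint and contained in $D_k$. Each $y_j$ lies within $14R$ of its predecessor, with $y_0=x$. There are at most $(29R)^{d(k+1)}$ such sequences. By successive conditioning, each is open with probability at most $\eta^{4(k+1)}$. This proves eq.(23).

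It remains to add up. With $P_{D_k}-P_{D_{k+1}}=P_{D_k}Q_{D_{k+1}}$ we have the finite decomposition
\[
f=Q_{D_0}f+\sum_{k\ge0}P_{D_k}Q_{D_{k+1}}f+\E f.
\]
For the first term use eq.(23) when $x$ is deep and eq.(19) when it is not. For the sum use eq.(23) and the Schwarz inequality. If $\alpha\le1/4$, the average over the grid position, denoted by a bar, obeys
\begin{align}
\overline{\|Q_vTf\|^2}\le{}&\frac{Cw}R\|Q_vf\|^2+\Big(\frac{Cw}R+2\eta^2\Big)q\|Q_{D_0}f\|^2\nonumber\\
&+2q\sum_{k\ge1}\alpha^{k/2}\|Q_{D_k}f\|^2.\tag{24}
\end{align}
Each site is assigned $dN$ plaquettes, and $Nq\le b$. Eq.(14) therefore gives $\sum_vq\|Q_{D(x,r)}f\|^2\le C(br^d)^5{\cal E}(f)$. Summing eq.(24) over $v$ and using the convexity of ${\cal E}$, we arrive at
\begin{equation}
{\cal E}(\bar Tf)\le\Big[\frac{s^c}R+\eta^2+C(bR^d)^5\alpha^{1/2}\Big]{\cal E}(f).\tag{25}
\end{equation}
We first choose $R$ as a power of $s$, depending only on $d$, such that $R\ge10w$ and the first term is at most 1/8. Then we choose $\kappa$ so large that $\alpha\le1/4$ and the other two terms add up to at most 1/8. Thus ${\cal E}(\bar Tf)\le{\cal E}(f)/4$.

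The sweep also moves $f$ only a little. Since $f-P_Bf'=Q_Bf+P_B(f-f')$ is an orthogonal sum, induction over the blocks \cite{Gao15} and eq.(14) give
\[
\|f-Tf\|^2\le\sum_B\|Q_Bf\|^2\le s^c{\cal E}(f).
\]
The same bound holds for $\bar T$. The iterates $\bar T^nf$ converge to $\E f$, because their mean is fixed and ${\cal E}(\bar T^nf)\to0$. Therefore
\[
\|f-\E f\|\le\sum_{n\ge0}\|\bar T^nf-\bar T^{n+1}f\|\le s^c\sum_{n\ge0}2^{-n}\,{\cal E}(f)^{1/2}.
\]
This is eq.(7), and eq.(4) follows.

To convert to CPU-time, note that an update costs a time proportional to the number of edges of its loop. Let $\Lambda$ be the maximum over $a$ of the mean of $|\gamma|$ for the loop through $a$. In equilibrium, one unit of Monte-Carlo time costs of order $L^{-d}\,\E\sum_\gamma\nu(\gamma)|\gamma|\le Cb\Lambda$ sweeps through the space-time lattice. Here we used again that a plaquette is a link with conditional probability at most $2q$. If $L<R^2$, then $\Lambda\le L^d\le s^c$. Otherwise, a loop that extends beyond distance $20kR$ consists of open sites. The counting above bounds the probability of this by $\alpha^{k+1}$, so that $\Lambda\le CR^d$. In both cases the extra factor is at most $s^c$.

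Let us finally evaluate eq.(4) for spin chains. We use the complex rotations of ref.\cite{McB77}, adapted to finite $\epsilon$. Put $V_j=e^{-\epsilon\beta H_j}$ and ${\cal T}=V_2^{1/2}V_1V_2^{1/2}$. Then $Z=\|{\cal T}\|_N^N$, where $\|\cdot\|_N$ is the Schatten norm. By $SU(2)$ invariance, for edges on the sites $x$ and $y$,
\[
\langle\sigma_a\sigma_{a'}\rangle=\frac2Z\big|\mathrm{Tr}(O{\cal T}^jO'{\cal T}^{N-j})\big|
\]
with some $0\le j\le N$. Here $O$ and $O'$ are $S_x^+$ and $S_y^-$, each conjugated with $V_2^{\pm1/2}$, and both have norm at most $C$. Contract the bonds of $H_2$ to points. Let $r'\ge(\mathrm{dist}(x,y)-1)/2$ be the distance of $x$ and $y$ on the contracted ring. Let $\phi_{x'}$ be $\vartheta$ times the contracted distance from $x$ to $x'$, cut off at $r'$, where $0<\vartheta\le1$.

Conjugation with $\exp(\sum_{x'}\phi_{x'}S^3_{x'})$ leaves $V_2$ invariant and produces a factor $e^{-\vartheta r'}$ from $O$ and $O'$. It replaces $V_1$ by $V_1^{1/2}\Xi V_1^{1/2}$. The operator $\Xi$ is a tensor product of at most $2r'$ factors $\Xi_0(\pm\vartheta)$, where
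\[
\Xi_0(\vartheta)=V^{-1/2}e^{\vartheta S^3}Ve^{-\vartheta S^3}V^{-1/2},
\]
$V$ is the transfer matrix of one bond, and $S^3$ acts on one of its sites. We have $\Xi_0(0)=1$ and $\Xi_0(\vartheta)^\dagger=\Xi_0(-\vartheta)$, so $\Xi_0'(0)$ is anti-hermitian. The first two derivatives of $\Xi_0$ are at most $C\epsilon\beta|J|$ in norm. Hence $\|\Xi_0(\pm\vartheta)\|\le1+C\epsilon\beta|J|\vartheta^2$. By H\"older's inequality the conjugated ${\cal T}$ has Schatten norm at most $\|\Xi\|\,\|{\cal T}\|_N$. A second application of H\"older's inequality bounds the correlation by $C\exp(-\vartheta r'+Cb\vartheta^2r')$. Taking $\vartheta$ to be a small multiple of $1/b$ gives
\begin{equation}
g(r)\le Ce^{-r/(Cb)}.\tag{26}
\end{equation}
Thus $\ell\le Cb\log b$. {\em For the ferro- and the anti-ferromagnetic chain there is an absolute constant $c$ such that}
\begin{equation}
\tau\le(2+\beta|J|)^c\tag{27}
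\end{equation}
{\em for all even $L\ge4$ and all $N\ge2\beta|J|$.}

In summary, the autocorrelation times of the algorithm (3) are controlled by a static quantity that the simulation itself measures. The exponent $z$ of ref.\cite{Wie92} vanishes in every dimension, at every temperature and for every observable. Whenever the correlation length is finite, $\tau$ is also bounded uniformly in the volume, and for chains this is the case at all temperatures. In two dimensions the correlation length is expected to be finite for all $\beta$ \cite{Cha89}. We have not proved this, but eq.(4) reduces the question of efficiency there to this equilibrium property. Our exponents are large and have not been optimized, and we do not claim that $\tau$ stays bounded as $\beta\to\infty$. In an ordered phase $\ell$ is of order $L$, and eq.(4) gives only a polynomial bound. The proof uses that long loops are flipped more often than short ones. It does not cover the multi-cluster version or the original blockspin rule, for which corresponding bounds remain to be found.

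\end{document}
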